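# Approximation of measures from noisy spectral data: a short real-variable proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Mhaskar's *Super-resolution meets machine learning: approximation of measures*, in its full generality. The original proof rests on a kernel localization estimate obtained by complex analysis and distribution theory. We obtain that estimate by approximating the kernel with a linear combination of $m$ heat kernels. At rescaled distance $\rho$, the normalized error is $O(m^{-S})$ and the combination is $O(C^m e^{-\rho})$. Taking $m$ to be a small multiple of $\rho$ gives the estimate.

## 1. The theorem

We use the setting of [1]. Let $(\mathbb X,d)$ be a locally compact metric space with a $\sigma$-finite Borel measure $\mu^*$. Let $0=\lambda_0\le\lambda_1\le\cdots\to\infty$. Let $\{\phi_k\}\subset C_0\cap L^1$ be a real orthonormal system whose span is dense in $C_0$ and in $L^1$. For some positive constants $q,\kappa_1,\kappa_2,\kappa_3$ and all $x,y\in\mathbb X$, assume that

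$$
\mu^*\{z:d(z,y)<r\}\le \kappa_1r^q\qquad(r>0),\tag{V}
$$

$$
\Big|\sum_k e^{-t\lambda_k^2}\phi_k(x)\phi_k(y)\Big|\le \kappa_2t^{-q/2}e^{-\kappa_3d(x,y)^2/t}\qquad(0<t\le1).\tag{G}
$$

For a finite signed regular Borel measure $\nu$, write $\|\nu\|=|\nu|(\mathbb X)$ and $\hat\nu(k)=\int\phi_k\,d\nu$. We identify $f\in L^1$ with $f\,d\mu^*$. By density in $C_0$, the coefficients $\hat\nu(k)$ determine $\nu$.

For a function $a$ on $[0,\infty)$, put

$$
K_a(x,y)=\sum_k a(\lambda_k)\phi_k(x)\phi_k(y),\qquad K_a\nu=\int K_a(\cdot,y)\,d\nu(y).
$$

When the sum is infinite, $K_a(\cdot,y)$ means the $L^1$ function with these coefficients. Its existence is proved in Lemma 3.

Fix an integer $S>q$. (The paper [1] takes its definition of a mask from [2], where this is the standing condition on $S$.) A *mask of type* $\beta$ is an even $C^S$ function $b$ such that

$$
b(\lambda)=(1+\lambda)^{-\beta}F_b(\log\lambda)\qquad(\lambda>0),
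$$

where $F_b,F_b',\dots,F_b^{(S)}$ are bounded and $\inf F_b>0$.

Fix an even $C^\infty$ function $h$, non-increasing on $[0,\infty)$, with $h=1$ on $[0,1/2]$ and $h=0$ on $[1,\infty)$. For integers $n\ge0$, put $h_n(\lambda)=h(\lambda/2^n)$. Given noisy data $\hat\mu(k)+\epsilon_k$ for $\lambda_k<2^n$, define

$$
\nu_n=\sum_{\lambda_k<2^n}h_n(\lambda_k)\big(\hat\mu(k)+\epsilon_k\big)\phi_k,\qquad P_n=\sum_{\lambda_k<2^n}\epsilon_k\phi_k .
$$

As in [1], constants may depend on the system and on $b,h,S,p$. They never depend on $n$, $\mu$ or the noise.

**Theorem** (Mhaskar [1, Theorem 4.1]). *Let $1\le p\le\infty$ and $1/p+1/p'=1$. Let $b$ be a mask of type $\beta$, and suppose $\gamma:=\beta-q/p'>0$. Then, for every $\mu\in C_0^*$ and $n\ge0$,*

$$
\|K_b(\nu_n-\mu)\|_p\le C\big(2^{-n\gamma}\|\mu\|+\|P_n\|_1\big),\tag{1}
$$

$$
\|K_{b(1-h_n)}(\nu_n-\mu)\|_p\le C\,2^{-n\gamma}\big(\|\mu\|+\|P_n\|_1\big).\tag{2}
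$$

In the notation of [1], $K_b=G$ and $K_{b(1-h_n)}=G_{hi}$. The statement there has $\lambda_k<n$ in the definition of $P_n$. This is a misprint for $\lambda_k<2^n$, which is what its proof uses. Read literally, it fails for $\mu=0$ with noise at a single frequency in $[n,2^{n-1}]$.

## 2. Previous proofs and what is new

The difficulty is to bound the $L^1$ norm of the kernel of a smooth spectral cutoff, uniformly in the scale. I know of two approaches.

**Complex analysis.** The proof in [1] quotes the required kernel bounds from [2, Proposition 5.2]. They rest on a pointwise localization estimate developed by Maggioni, Filbir and Mhaskar [3, 4]. For the present setting, [1] takes that estimate from the Tauberian theorem [5, Theorem 4.3]. Its proof, in the author's words, "relies heavily upon both complex variable theory as well as distribution theory". Related treatments use a Phragmén–Lindelöf argument to pass from Gaussian bounds to finite propagation speed for the wave equation [6, 7], or to heat kernel bounds at complex times [8].

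**The Dixmier–Hulanicki–Hebisch calculus** [9–11]. This is the shortest alternative I know. With $U$ the heat operator, one first proves that $\|e^{i\xi U}U\|_{L^1\to L^1}$ grows polynomially in $\xi$. This requires a splitting into near and far regions, with weighted or commutator estimates in the far region. One then integrates against the Fourier transform of the multiplier. See also Alexopoulos [12] and Chen, Ouhabaz, Sikora and Yan [13, Section 3].

Later work of Catala, Hockmann, Kunis and Wageringel [14] gives sharp Wasserstein bounds on the torus, but does not cover the general theorem.

**What is new** is the proof of localization in Lemma 2. The estimate itself is known.

- The proof uses no complex analysis, distributions or wave equation.
- From the second approach it keeps only the substitution $u=e^{-t\lambda^2}$ and a crude bound on the powers of $U$. The group $e^{i\xi U}$, its growth theorem and the synthesis step are replaced by one identity, (7), estimated at a fixed pair of points.
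- It loses no derivatives: $S$ derivatives give pointwise decay of order $S$. All values of $p$ follow at once by integration.

The ingredients are classical. Polynomial approximation in the variable $e^{-t\lambda}$ is Karamata's Tauberian method [15]. Balancing its error against exponentially large coefficients goes back to Freud [16]. Polynomial approximation also gives decay for functions of banded operators [17, 18], where the approximating kernel vanishes exactly far from the diagonal. Here exponential smallness takes the place of exact vanishing.

Section 3 is the entire proof. It uses no result from the references, and it includes the standard proof of the one approximation theorem it needs.

## 3. The proof

Write $\|f\|_{C^S}=\max_{0\le i\le S}\sup|f^{(i)}|$. Summing (V) over the shells $2^i\le 1+Nd(x,y)<2^{i+1}$ gives

$$
\int(1+Nd(x,y))^{-s}\,d\mu^*(x)\le C_sN^{-q}\qquad(s>q,\ N\ge1).\tag{3}
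$$

**Lemma 1** (Jackson's theorem, with a coefficient bound). *For $f\in C^S[-1,1]$ and each integer $m\ge1$, there is a polynomial $Q(u)=\sum_{j=1}^m\alpha_ju^{j-1}$ with*

$$
\sup_{[-1,1]}|f-Q|\le Cm^{-S}\|f\|_{C^S},\qquad \sum_j|\alpha_j|\le 3^m\sup|f|.
$$

*Proof.* Expand $f(\cos\theta)=\sum_{l\ge0}c_l\cos l\theta$, so that $|c_l|\le2\sup|f|$. Take $Q=\sum_{l<m}h(l/m)c_lT_l$, where $T_l(\cos\theta)=\cos l\theta$. Since $T_{l+1}=2uT_l-T_{l-1}$, the absolute values of the coefficients of $T_l$ sum to at most $3^l$. This gives the second bound.

Let $\psi$ be the Schwartz function with $\int\psi(v)e^{-i\xi v}dv=h(\xi)$. Then

$$
Q(\cos\theta)=\int_{\mathbb R} f(\cos(\theta-v/m))\,\psi(v)\,dv .
$$

Since $h=1$ near $0$, we have $\int\psi=1$, and all higher moments of $\psi$ vanish. Taylor's formula for $f\circ\cos$ at $\theta$ gives the first bound. ∎

**Lemma 2** (localization). *Let $F\in C^S[0,\infty)$ be constant on $[0,1/4]$ and zero on $[1,\infty)$. For $N\ge1$,*

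$$
|K_{F(\cdot/N)}(x,y)|\le C\|F\|_{C^S}\,N^q\,(1+Nd(x,y))^{-S}.\tag{4}
$$

*Consequently, by (3),*

$$
\sup_y\|K_{F(\cdot/N)}(\cdot,y)\|_p\le C\|F\|_{C^S}\,N^{q/p'}\qquad(1\le p\le\infty).\tag{5}
$$

*Proof.* Assume $\|F\|_{C^S}=1$. Put $\rho=Nd$, $u_k=e^{-\lambda_k^2/N^2}$, and

$$
W_j(x,y)=\sum_ku_k^j\phi_k(x)\phi_k(y)\qquad(j\ge1).
$$

We claim that, for some $M\ge1$ independent of $N$,

$$
\sum_ku_k|\phi_k(x)\phi_k(y)|\le\kappa_2N^q,\qquad |W_j(x,y)|\le M^jN^qe^{-\rho(x,y)}.\tag{6}
$$

The first bound follows from Cauchy–Schwarz and (G) on the diagonal. For the second, (G) gives $|W_1|\le CN^qe^{-2\rho}$, which covers $j=1$. Parseval's identity gives $W_{j+1}(x,y)=\int W_j(x,z)W_1(z,y)\,d\mu^*(z)$. By induction and the triangle inequality,

$$
|W_{j+1}(x,y)|\le M^jN^qe^{-\rho(x,y)}\cdot CN^q\!\int e^{-\rho(z,y)}\,d\mu^*(z).
$$

By (3), the last factor is at most $M$ if $M$ is large enough. This proves (6).

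Now define $f(u)=u^{-1}F(\sqrt{-\log u})$ for $0<u\le1$, and $f(u)=0$ for $-1\le u\le0$. This function vanishes for $u\le e^{-1}$ and equals $F(0)/u$ for $u\ge e^{-1/16}$. The substitution is smooth on $(0,1)$, so $\|f\|_{C^S}\le C$.

Take $Q$ from Lemma 1. Since $F(\lambda_k/N)=u_kf(u_k)$,

$$
K_{F(\cdot/N)}(x,y)=\sum_{j=1}^m\alpha_jW_j(x,y)+\sum_k(f-Q)(u_k)\,u_k\phi_k(x)\phi_k(y).\tag{7}
$$

By (6), for every $m\ge1$,

$$
|K_{F(\cdot/N)}(x,y)|\le CN^q\big((3M)^me^{-\rho(x,y)}+m^{-S}\big).
$$

Fix $x,y$ and choose $m=1+\lfloor\rho/(2\log 3M)\rfloor$. Then $(3M)^me^{-\rho}\le3Me^{-\rho/2}$ and $m\ge c(1+\rho)$. This proves (4). ∎

The rest is the usual dyadic summation, as in [1, 2].

**Lemma 3.** *Let $\gamma=\beta-q/p'>0$. Let $a:[0,\infty)\to\mathbb R$ be $C^S$ on $(0,\infty)$, with*

$$
\sup|a|\le A,\qquad |a^{(i)}(\lambda)|\le A\lambda^{-\beta-i}\quad(\lambda>0,\ 0\le i\le S).\tag{8}
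$$

*Then $K_a$ exists. For $\nu\in C_0^*$, the function $K_a\nu\in L^1$ has coefficients $a(\lambda_k)\hat\nu(k)$, and $\|K_a\nu\|_p\le CA\|\nu\|$. If $a=0$ on $[0,2^{n-1}]$, then $\|K_a\nu\|_p\le CA2^{-n\gamma}\|\nu\|$.*

*Proof.* Put $g_0=h_0$ and $g_j=h_j-h_{j-1}$ for $j\ge1$, so that $\sum_jg_j=1$. For $j\ge1$ we have $ag_j=F_j(\cdot/2^j)$, where

$$
F_j(s)=(h(s)-h(2s))\,a(2^js).
$$

This function is supported in $[1/4,1]$, and (8) gives $\|F_j\|_{C^S}\le CA2^{-j\beta}$. By (5),

$$
\sup_y\|K_{ag_j}(\cdot,y)\|_p\le CA2^{-j\gamma}.\tag{9}
$$

This also holds for $j=0$, since the left side is then at most the finite sum $A\sum_{\lambda_k<1}\|\phi_k\|_p\sup|\phi_k|$.

As $\beta>0$, the same argument applies with $p=1$. Thus $\sum_jK_{ag_j}(\cdot,y)$ converges absolutely in both $L^1$ and $L^p$, uniformly in $y$. The sum has coefficients $a(\lambda_k)\phi_k(y)$, so it is $K_a(\cdot,y)$. Taking the pointwise sum where it converges, and $0$ elsewhere, gives a jointly measurable version.

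Fubini's theorem gives the coefficients of $K_a\nu$. Minkowski's inequality gives

$$
\|K_a\nu\|_p\le CA\|\nu\|\sum_{j:\ ag_j\not\equiv0}2^{-j\gamma}.
$$

If $a=0$ on $[0,2^{n-1}]$, only terms with $j\ge n$ occur. ∎

**Proof of the theorem.** By the chain and product rules, $b$ satisfies (8). Also $|h_n^{(i)}(\lambda)|\le C\lambda^{-i}$ for $0\le i\le S$, uniformly in $n$. Hence multiplication by $h_n$ or $1-h_n$ preserves (8), up to a constant independent of $n$.

For $a=b$ or $a=b(1-h_n)$, comparison of coefficients gives

$$
K_a(\nu_n-\mu)=K_{ah_n}P_n-K_{a(1-h_n)}\mu .
$$

Apply Lemma 3 to both terms. The multiplier $a(1-h_n)$ vanishes on $[0,2^{n-1}]$, so the second term has $L^p$ norm at most $C2^{-n\gamma}\|\mu\|$. The first has norm at most $C\|P_n\|_1$, which proves (1).

When $a=b(1-h_n)$, the multiplier $ah_n$ also vanishes on $[0,2^{n-1}]$. The first term then has norm at most $C2^{-n\gamma}\|P_n\|_1$, which proves (2). ∎

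## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. Half the smoothness suffices

*The theorem remains true for every integer $S>q/2$.* This is the threshold familiar from spectral multiplier theory; compare [8].

*Proof.* The condition $S>q$ was used only to pass from (4) to (5). So it suffices to prove (5) for $p=1$. The case $p=\infty$ follows from (4), and Hölder's inequality gives the rest.

Keep the notation of Lemma 2 and fix $y$. The shell $D_i=\{x:2^i\le1+\rho(x,y)<2^{i+1}\}$ has measure at most $C2^{iq}N^{-q}$. On $D_i$, use (7) with $m=1+\lfloor(2^i-1)/(2\log3M)\rfloor$.

The first sum in (7) is at most $CN^q\exp(-2^{i-1})$ in absolute value on $D_i$. By Parseval's identity and (6), the second has $L^2$ norm at most $C2^{-iS}N^{q/2}$. Cauchy–Schwarz now gives

$$
\int_{D_i}|K_{F(\cdot/N)}(x,y)|\,d\mu^*(x)\le C2^{iq}\exp(-2^{i-1})+C2^{i(q/2-S)}.
$$

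This is summable over $i\ge0$. ∎

### 4.2. The converse theorem and the width bound

The same estimates give the optimality results [1, Theorems 4.2 and 4.3]. Write $\Pi_N=\operatorname{span}\{\phi_k:\lambda_k<N\}$, and let $\mu_n=K_{h_n}\mu$ be the noiseless reconstruction.

Since $\inf F_b>0$, the function $1/b$ is bounded on $[0,1]$ and satisfies $|(1/b)^{(i)}(\lambda)|\le C\lambda^{\beta-i}$ for $\lambda\ge1/2$ and $0\le i\le S$. Apply the proof of (9) with $p=1$ to $b$ and to $1/b$. The kernels are symmetric, so Schur's test gives, for every $p$,

$$
\|K_{bg_j}\|_{L^p\to L^p}\le C2^{-j\beta},\qquad \|K_{g_j/b}\|_{L^p\to L^p}\le C2^{j\beta}.\tag{10}
$$

**Converse theorem.** *Let $\beta>q/p'$ and $r>0$. Then $\|K_b(\mu-\mu_n)\|_p=O(2^{-n(\beta+r)})$ if and only if $d\mu=f\,d\mu^*$ for some $f\in L^p$ with $\operatorname{dist}_{L^p}(f,\Pi_{2^n})=O(2^{-nr})$.*

*Proof* (following [1]). Suppose such an $f$ exists. The operator $K_{bg_j}$ annihilates $\Pi_{2^{j-2}}$ for $j\ge1$, so (10) gives $\|K_{bg_j}f\|_p=O(2^{-j(\beta+r)})$. Now use $K_b(\mu-\mu_n)=\sum_{j>n}K_{bg_j}f$.

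Conversely, for $j\ge2$ we have $g_jh_{j-2}=0$, and hence

$$
\mu_j-\mu_{j-1}=K_{g_j/b}K_b(\mu-\mu_{j-2}).
$$

By (10), this is $O(2^{-jr})$ in $L^p$. So $\mu_n\in\Pi_{2^n}$ converges to some $f$ almost everywhere and in $L^p$, with $\|f-\mu_n\|_p=O(2^{-nr})$. By (5) with $F=h$, the $\mu_n$ are bounded in $L^1$, so $f\in L^1$ by Fatou's lemma. Finally, $\hat f=\hat\mu$ because $\phi_k\in L^{p'}$. Therefore $d\mu=f\,d\mu^*$. ∎

**Width bound.** *Let $\beta>0$ and $\mu^*(\mathbb X)=1$, and suppose $K_{h_n}(x,x)\ge c2^{nq}$ for all $x$ and $n$. Let $D\ge1$, let $\Lambda:\{\|\mu\|\le1\}\to\mathbb R^D$ be weak-star continuous, and let $\mathcal A:\mathbb R^D\to C_0^*$ be arbitrary. Then*

$$
\sup_{\|\mu\|\le1}\|K_b(\mathcal A(\Lambda(\mu))-\mu)\|_1\ge c'D^{-\beta/q}.
$$

*Proof.* Integrating the diagonal bound gives $\dim\Pi_{2^n}\ge c2^{nq}$. Choose $n$ with $\dim\Pi_{2^n}>D$ and $2^n\le CD^{1/q}$.

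As in DeVore, Howard and Micchelli [19], we use the Borsuk–Ulam theorem: a continuous map into $\mathbb R^D$ from the unit sphere of a normed space of dimension greater than $D$ identifies two antipodal points. It gives $P\in\Pi_{2^n}$ with $\|P\|_1=1$ and $\Lambda(P)=\Lambda(-P)$. One of $\pm P$ is therefore reconstructed with error at least $\|K_bP\|_1$.

Since $P=\sum_{j=0}^{n+1}K_{g_j/b}K_bP$, estimate (10) gives $1\le C2^{n\beta}\|K_bP\|_1$. ∎

This argument uses only the diagonal case of the lower bound assumed in [1]. It also avoids the coefficient inequality [2, Theorem 3.4] used there.
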